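# Nonperturbative characterization of topology and magnetic order by Hubbard quench dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quench dynamics on band-inversion surfaces (BISs) has been proposed, on the basis of second-order perturbation theory, as a probe of the topology and magnetic order of the Haldane–Hubbard model. We determine what this probe measures, with rigorous bounds that do not depend on the volume. For any initial state with a trivial pseudospin texture, however correlated, the dynamical winding number equals the band Chern number up to an explicit interaction strength. For fully polarized pseudospins this is a quarter of the band gap. Closer to the transition the correspondence fails for the Néel state, which gives an odd total winding absent in equilibrium. A shallow quench from the interacting ground state restores it: the winding then equals the many-body Hall conductance down to a distance $o(U)$ from the interacting critical line. The scaling law for the magnetic order acquires a correction of first order in $U$, which we compute.

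---

The Chern number of a free band can be read from the pseudospin precession that follows a quench. It appears as a winding number on the BISs, where the precession is resonant [1,2]. Zhang, Zhang, Hu, Niu and Liu extended this correspondence to the Haldane–Hubbard model [3]. Using flow equations truncated at order $U^2$, they argued that the winding survives the interaction. They also proposed a scaling law for the initial magnetic order, with an error of order $U^4$.

Later work on interacting quenches has used time-dependent mean-field theory [4] or numerics [5]. Reference [4] noted that the steady mean field after a quench differs from the equilibrium one, and mean-field dynamics on the time scale $1/U$ was discussed earlier in Ref. [6]. On the rigorous side, Lieb–Robinson bounds compare interacting and free dynamics for $t\ll |U|^{-1/3}$ in two dimensions [7], while kinetic times have been reached near equilibrium [8]. The weak-coupling equilibrium phase diagram is known [9]. None of these results bounds the error of the dynamical characterization. None shows whether it detects the interaction-induced shift of the transition, where the oscillation period is itself of order $1/U$.

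Here we settle both questions. We bound the interaction torque in an arbitrary state, and we control the precession at each momentum for times much longer than $1/U$. This proves the correspondence of Ref. [3] in an explicit range of couplings, shows where it fails, and yields a protocol that works in the failing region. Proofs are in the Supplemental Material.

***The model.—*** Take a periodic two-dimensional lattice of $N=L^2$ cells, with sites $x=(R,\alpha)$, $\alpha=A,B$, and sublattice sign $\epsilon_x=\pm1$. The post-quench Hamiltonian is

$$
H=H_0+U\sum_x\left(n_{x\uparrow}-\tfrac12\right)\left(n_{x\downarrow}-\tfrac12\right)+U\lambda\sum_{x,\sigma}\epsilon_xn_{x\sigma},\qquad
H_0=\sum_{k,\sigma}c^\dagger_{k\sigma}\,\mathbf h(k)\cdot\boldsymbol\tau\,c_{k\sigma}.
\tag{1}
$$

The components of $\mathbf h$ are trigonometric polynomials. We write $E=|\mathbf h|$ and $\hat{\mathbf h}=\mathbf h/E$. The Chern number $\mathcal C[\mathbf h]$ is the degree of $\hat{\mathbf h}$. The bounded parameter $\lambda$ tunes the mass on the scale $U$, and is zero unless stated otherwise.

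For the Haldane model with flux $\pi/2$ and $t_1=1$,

$$
|h_x+ih_y|=\Big|\sum_je^{ik\cdot e_j}\Big|,\qquad h_z=M-2t_2\sum_j\sin(k\cdot v_j),
$$

where $e_j$ and $v_j$ are the first- and second-neighbor vectors and $0<t_2<1/3$. The free transition is at $M_c=3\sqrt3\,t_2$.

The observable is the pseudospin $\mathbf S_\sigma(k,t)=\langle c^\dagger_{k\sigma}\boldsymbol\tau c_{k\sigma}\rangle_t$, whose length is at most one. Its initial value is the texture $\mathbf s_\sigma(k)$, with direction $\hat{\mathbf s}_\sigma$. We write $\mathrm{av}$ for a Brillouin-zone average, $\bar\sigma$ for the opposite spin, and

$$
J_1=\mathrm{av}\,\hat h_z,\qquad J_2=\mathrm{av}\,\hat h_z^2 .
$$

***Exact bounds on the pseudospin motion.—*** Let $\mathcal R_{\mathbf h}(t)$ be the rotation by the angle $2|\mathbf h|t$ about $\mathbf h$.

**Theorem 1.** *For every initial state and all $U$, $L$ and $k$,*

$$
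\dot{\mathbf S}_\sigma=2\mathbf h\times\mathbf S_\sigma+U\mathbf F_\sigma,\qquad|\mathbf F_\sigma|\le1 .
\tag{2}
$$

*Hence $|\mathbf S_\sigma(t)-\mathcal R_{\mathbf h}(t)\mathbf s_\sigma|\le|U|t$. In any ground state of $H$ on Fock space, $|\mathbf S_\sigma+\hat{\mathbf h}|\le|U|/E$.*

The force term contains all damping and heating. The proof uses the fact that $(2n_{x\bar\sigma}-1)c_{x\sigma}$ is again a canonical fermion, the algebra behind the moment sum rules of the Hubbard model [10].

Equation (2) loses its force at $t\sim1/|U|$, because a Hartree field then shifts the phase by an amount of order one. That field is generated by the normal ordering in Ref. [3], but is not retained there. Define

$$
\mathbf h^*_\sigma=\mathbf h+\delta_\sigma\hat{\mathbf z},\qquad\delta_\sigma=U\left(\lambda+\tfrac12z_{\bar\sigma}\right),
\tag{3}
$$

where $z_\sigma$ is the dephased sublattice imbalance specified below.

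Let $\hat\kappa(k_1,k_2,k_3)$ be the Fourier transform of the connected four-point function $\langle c^\dagger c^\dagger cc\rangle_c$ of the initial state. We call the state *clustering* if, for some $1<p\le2$ and all spin and sublattice indices,

$$
\mathrm{av}\,|\hat\kappa|^p\le K^p\quad\text{uniformly in }L .
\tag{4}
$$

The constant $K$ need not be small. Condition (4) holds for Slater determinants and for states with summable connected correlations. It also allows the $1/|q|$ singularity expected from spin waves.

**Theorem 2.** *Let $E$ be nonconstant. Let the initial density matrix be translation invariant and commute with the particle number of each spin. There are constants $b,C>0$ such that, for $0<|U|\le1$, $L\ge L_0(U)$, every $k$ and every $t\ge0$, the error*

$$
\mathcal E=|\mathbf S_\sigma(k,t)-\mathcal R_{\mathbf h^*_\sigma}(t)\mathbf s_\sigma(k)|
$$

*obeys the following bounds.*

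*(a) If the state is clustering and $z_\sigma=\mathrm{av}\,(\mathbf s_\sigma\cdot\hat{\mathbf h})\hat h_z$, then $\mathcal E\le C|U|^be^{C|U|t}$.*

*(b) If $\langle H_0\rangle_0$ exceeds its minimum by at most $K|U|^{1/2}N$ and $z_\sigma=-J_1$, then $\mathcal E\le C|U|^b(1+|U|t)$.*

The constants depend only on $\mathbf h$, $p$, $K$ and the bound on $\lambda$. No band gap is needed. Part (a) reaches times of order $|U|^{-1}\ln|U|^{-1}$ far from equilibrium. Part (b) reaches all $t\ll|U|^{-1-b}$ and needs no clustering.

***Topology from the dynamics near the BIS.—*** Reference [3] defines the BIS by the vanishing of all three time-averaged pseudospin components. A small error can destroy such a curve, so we use a stable form of the invariant.

Fix a spin, and let $\hat{\mathbf s}$ be continuous and of degree zero. We extract from the data two fields $\mathbf V$ and $\mathbf Y$. For exact precession about $\mathbf h$ they equal

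$$
\mathbf V^0=\hat{\mathbf h}\times\hat{\mathbf s},\qquad
\mathbf Y^0=2(\hat{\mathbf h}\cdot\hat{\mathbf s})\hat{\mathbf h}-\hat{\mathbf s}.
\tag{5}
$$

There are two convenient choices.

- *Short-time data:* $\mathbf V=\dot{\mathbf S}(0)/(2E|\mathbf s|)$ and $\mathbf Y=\mathbf S(\pi/2E)/|\mathbf s|$.
- *Period-averaged data:* $\mathbf V=[\mathbf S(T_0/4)-\mathbf S(3T_0/4)]/(2|\mathbf s|)$ and $\mathbf Y=2\overline{\mathbf S}/|\mathbf s|-\hat{\mathbf s}$. Here $T_0=\pi/|\mathbf h^*|$ is the observed period, and $\overline{\mathbf S}$ is the average over a fixed number of periods, as in Ref. [3].

The boundary of $\Omega=\{k:\mathbf Y\cdot\hat{\mathbf s}>0\}$ runs along the two banks of the BIS. The banks are distinguished by the sign of $\chi=\hat{\mathbf s}\cdot(\mathbf V\times\mathbf Y)$. Define $w$ as the winding of $\mathbf Y$ about $\hat{\mathbf s}$ along the part of $\partial\Omega$ where $\chi>0$, with $\Omega$ on the left. This is a finite-difference version of the gradient field of Refs. [1–3].

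We take $L\to\infty$ at fixed $U$ and interpolate the data between grid points. An arbitrarily small perturbation makes $\partial\Omega$ smooth.

**Lemma.** *If $|\mathbf V-\mathbf V^0|\le\varepsilon_1$ and $|\mathbf Y-\mathbf Y^0|\le\varepsilon_2$ for all $k$, and $2\varepsilon_1^2+\varepsilon_2<1$, then $w=\mathcal C[\mathbf h]$.*

For the comparison with equilibrium we use the following result of Ref. [9]. At small $|U|$, the Hall conductance $\sigma_H$ of the Haldane–Hubbard model, in units of $e^2/h$, takes only the free values $0$ and $\pm2$. The transition near $M_c$ moves to a point $M_c(U)$ given by a convergent series whose first term is the Hartree shift:

$$
M_c(U)=M_c+\tfrac12UJ_1+O(U^2).
\tag{6}
$$

Here $J_1>0$ is evaluated at $M_c$. We orient the Brillouin zone so that $\sigma_H=2\mathcal C[\mathbf h]$ at $U=0$.

**Theorem 3.** *(a) Let the initial state be arbitrary, with a continuous, nonvanishing texture of degree zero. If $E>0$ and*

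$$
|U|\le\tfrac12E(k)\,|\mathbf s_\sigma(k)|\quad\text{for all }k,
\tag{7}
$$

*then short-time data give $w_\sigma=\mathcal C[\mathbf h]$. This is also the degree of $-\mathbf S_\sigma$ in the interacting ground state.*

*In (b) and (c), let $H_0$ be the Haldane model at $M_c$, so that the post-quench mass is $M=M_c+U\lambda$. Use period-averaged data.*

*(b) Start from the Néel state, $\mathbf s_\uparrow=-\mathbf s_\downarrow=\hat{\mathbf z}$. For fixed $\lambda\ne\pm J_2/2$ and small $|U|>0$,*

$$
w_{\uparrow}=\mathcal C\big[\mathbf h+U(\lambda-\tfrac12J_2)\hat{\mathbf z}\big],\qquad
w_{\downarrow}=\mathcal C\big[\mathbf h+U(\lambda+\tfrac12J_2)\hat{\mathbf z}\big].
\tag{8}
$$

*In particular, $w_\uparrow+w_\downarrow$ is odd, and differs from $\sigma_H$, whenever $|\lambda|<J_2/2$.*

*(c) Start from the interacting ground state at mass $M+|U|^{1/2}$. There is $b'>0$ such that, for small $|U|>0$,*

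$$
w_\uparrow+w_\downarrow=\sigma_H\qquad\text{whenever}\qquad|M-M_c(U)|\ge|U|^{1+b'} .
\tag{9}
$$

Condition (7) covers the example of Ref. [3], which has $t_2=0.3$, $M=-0.5$ and $U=0.3$. Part (b) shows that a condition of this kind is necessary. Antiferromagnetic order leaves behind opposite Hartree fields for the two spins, and these mimic a phase with Chern number one.

Part (c) removes the defect. Its blind window is asymptotically much narrower than the shift (6). The quench therefore detects a transition driven by the interaction itself, without any calculated correction to the data.

***Magnetic order from the precession.—*** Suppose the initial texture has the form

$$
\hat{\mathbf s}_\sigma=-\frac{\mathbf h+m_\sigma\hat{\mathbf z}}{|\mathbf h+m_\sigma\hat{\mathbf z}|},
\tag{10}
$$

with $E$, $|\mathbf h+m_\sigma\hat{\mathbf z}|$ and $|\mathbf s_\sigma|$ bounded below. This includes the mean-field state, and correlated states in which the pseudospin is shortened. The magnetic and charge orders are $(m_\downarrow\mp m_\uparrow)/2$.

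**Theorem 4.** *(a) Under the hypotheses of Theorem 2(a), locate the BIS by $\chi=0$ and $\mathbf Y\cdot\hat{\mathbf s}<0$, using short-time data. At each of its points,*

$$
m_\sigma=\frac U2z_{\bar\sigma}-\frac{\pi\,\mathrm{sgn}\,\hat s_{\sigma,z}}{T_0\sqrt{1-\hat s_{\sigma,z}^2}}+O(U^2).
\tag{11}
$$

*Data up to time $1/|U|$ determine the right side with an error $o(U)$.*

*(b) For the mean-field Slater determinant, at every $k$ and every $U$,*

$$
\dot{\mathbf S}_\sigma(k,0)=\left(U\,\mathrm{av}\,s_{\bar\sigma,z}-2m_\sigma\right)\hat{\mathbf z}\times\mathbf s_\sigma(k).
\tag{12}
$$

The second term of Eq. (11) is the scaling law of Ref. [3]. When the observed period is used, the error of that law is of order $U$ rather than $U^4$. Indeed, $|z_{\bar\sigma}|\to J_2>0$ for a deep antiferromagnet. The missing term is measurable, since $z_{\bar\sigma}$ is the time-averaged sublattice imbalance. Equation (12) gives a readout that is exact at any post-quench coupling.

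***Conclusion.—*** The dynamical winding measures the Chern number of the band dressed by the Hartree field of the dephased state. This equals the band Chern number under the explicit condition (7). Near the transition it follows the many-body Hall conductance for a shallow quench, but not for a Néel quench. The same field corrects the readout of the magnetic order.

Some limitations remain. The exponents $b$ and $b'$ are small and not optimized. We do not reach the kinetic time $U^{-2}$ or derive the damping coefficients of Ref. [3]. The identification with $\sigma_H$ inherits the non-explicit smallness condition of Ref. [9]. For the exact antiferromagnetic ground state, condition (4) is an assumption, although Theorems 1 and 3(a) do not need it.

---

## SUPPLEMENTAL MATERIAL

Each one-particle wave function $f$ has a definite spin, and $c(f)=\sum_x\overline{f(x)}\,c_x$. The symbol $c^\#$ stands for $c$ or $c^\dagger$. Constants $C$ may change from line to line.

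### I. The interaction torque and the ground state

The operators $d_{x\sigma}=(2n_{x\bar\sigma}-1)c_{x\sigma}$ satisfy $\{d_{x\sigma},d^\dagger_{y\sigma}\}=\delta_{xy}$. For normalized $f$, put $c=c(f)$ and $d=d(f)$. Then $[c,H-H_0]=Ud/2$, so the interaction contributes $U\,\mathrm{Im}\langle c^\dagger d\rangle$ to the time derivative of $\langle c^\dagger c\rangle$.

Since $\{c^\dagger,d\}$ is Hermitian, $\mathrm{Im}\langle c^\dagger d\rangle=-\mathrm{Im}\langle dc^\dagger\rangle$. Applying the Cauchy–Schwarz inequality twice gives

$$
2|\mathrm{Im}\langle c^\dagger d\rangle|\le\sqrt{\langle c^\dagger c\rangle\langle d^\dagger d\rangle}+\sqrt{\langle cc^\dagger\rangle\langle dd^\dagger\rangle}\le1 .
$$

Any component of $\mathbf S$ is the difference of two such occupations, with $f$ a plane wave. This proves Eq. (2). Integrating in the rotating frame gives the bound $|U|t$.

In a ground state, $\langle c^\dagger[H,c]\rangle\ge0$. For an upper-band Bloch state this implies $E\langle c^\dagger c\rangle\le\frac12|U|\langle c^\dagger c\rangle^{1/2}$, so $\langle c^\dagger c\rangle\le U^2/4E^2$. The same bound holds for lower-band holes. Thus $\mathbf S\cdot\hat{\mathbf h}\le-1+U^2/2E^2$, and

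$$
|\mathbf S+\hat{\mathbf h}|^2\le2+2\,\mathbf S\cdot\hat{\mathbf h}\le U^2/E^2 .
$$

This completes the proof of Theorem 1.

### II. The reference evolution and its dispersion

Theorem 2 is trivial unless $|U|$ is small. In part (a) we may also assume $t\le U^{-2}$.

Choose a *comparison state*. In case (a) it is the initial state. In case (b) it is the Slater determinant $\Phi$ that fills the lower band of $H_0$, for which $\hat\kappa=0$. In both cases its texture $\mathbf s^*_\sigma$ satisfies $z_\sigma=\mathrm{av}\,(\mathbf s_\sigma^*\cdot\hat{\mathbf h})\hat h_z$. Where $\mathbf h=0$, choose $\hat{\mathbf h}$ arbitrarily.

Let $\nu_\sigma$ be its filling per site, and put $\bar n_{x\sigma}=\nu_\sigma+\epsilon_xz_\sigma/2$. Define the quadratic Hamiltonian $H^*$ by

$$
H=H^*+U\sum_x(n_{x\uparrow}-\bar n_{x\uparrow})(n_{x\downarrow}-\bar n_{x\downarrow}).
$$

Its Bloch Hamiltonian is $\mathbf h^*_\sigma\cdot\boldsymbol\tau$ plus a constant. Let $u_t$ be its one-particle propagator, and let $E^*=|\mathbf h^*_\sigma|$.

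We write $A(t)$ for Heisenberg evolution under $H$, and $A[t]$ for evolution under $H^*$. Thus $c(u_tf)[t]=c(f)$. The expectation $\langle\cdot\rangle_t$ refers to the true state, and $\langle\cdot\rangle_t^*$ to the comparison state evolved with $H^*$. Finally,

$$
\|B\|_t^2=\langle B^\dagger B+BB^\dagger\rangle_t .
$$

**Kernel bounds.** There is $0<a<1$ such that, uniformly for small $\delta_\sigma$,

$$
\sum_y|u_t(x,y)|\le C(1+|t|)^2,
\tag{S1}
$$

$$
\max_{x,y}|u_t(x,y)|+\max_R\big|\mathrm{av}\,e^{ik\cdot R+iE^*t}\big|\le C(1+|t|)^{-a}.
\tag{S2}
$$

Equation (S2) is claimed for $|t|\le2U^{-2}$ and $L\ge L_0(U)$.

The second $k$-derivatives of $u_t(k)$ are $O((1+|t|)^2)$. Plancherel's identity and Cauchy–Schwarz then give (S1) on the infinite lattice, and periodization preserves it.

For (S2), put $\mathcal P=E^{*2}$ and choose a coordinate $k_1$ on which $E$ depends. Then

$$
\partial_1^2E^*=\frac{\mathcal W}{4E^{*3}},\qquad\mathcal W=2\mathcal P\,\partial_1^2\mathcal P-(\partial_1\mathcal P)^2 .
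$$

The trigonometric polynomial $\mathcal W$ is not identically zero at $\delta_\sigma=0$. Otherwise $\mathcal P$ would be locally quadratic in $k_1$, hence constant in $k_1$ by analyticity and periodicity. The Remez-type inequality for trigonometric polynomials [11] therefore gives $\mathrm{meas}\{|\mathcal W|<\xi\}\le C\xi^\gamma$ for some $\gamma>0$, uniformly for small $\delta_\sigma$.

On each line of fixed $k_2$, the set $\{|\mathcal W|\ge\xi\}$ consists of boundedly many intervals. On these, $\mathcal P>0$ and $|\partial_1^2E^*|\ge\xi/C$. The components of $\hat{\mathbf h}^*$ have bounded variation there, because the numerators of their derivatives are trigonometric polynomials of bounded degree.

Van der Corput's second-derivative test [12] bounds the contribution of these intervals by $C(\xi|t|)^{-1/2}$. Taking $\xi=|t|^{-1/2}$ proves (S2) on the infinite lattice. Both $u_t(k)$ and $e^{iE^*t}$ are continuous in $k$, so uniform approximation by trigonometric polynomials transfers the bound to large finite $L$.

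**Resonances.** Let $\varphi(y)=\int_0^1e^{iyr}dr$. For $1\le T\le|U|^{-1}$, any real $y$, any $k$ and any choice of signs and spins,

$$
\begin{aligned}
&\mathrm{av}_q\,\big|\varphi\big(T[y\pm2E^*(q)]\big)\big|^2\le CT^{-a},\\
&\mathrm{av}_{q_1,q_2}\big|\varphi\big(T[y\pm E^*(q_1)\pm E^*(q_2)\pm E^*(k\pm q_1\pm q_2)]\big)\big|^2\le CT^{-a}.
\end{aligned}
\tag{S3}
$$

To see this, write $|\varphi|^2$ as a double time integral. The first bound then follows from (S2). In the second, the momentum average is a sum over $R$ of a product of three kernels, times a phase. Bound one kernel by (S2), and use that the other two have unit $\ell^2$ norm.

The first bound also shows that the fraction of momenta with $E^*\le1/T$ is at most $CT^{-a}$. The same holds for $E$.

**Dephasing of the density.** For every $t$,

$$
\frac1T\int_t^{t+T}\big|\langle n_{x\sigma}\rangle^*_{t'}-\bar n_{x\sigma}\big|\,dt'\le C\left(T^{-a/4}+|U|T\right).
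\tag{S4}
$$

The static part of the difference is at most $C\,\mathrm{av}|\hat{\mathbf h}^*-\hat{\mathbf h}|$. Since $|\hat{\mathbf h}^*-\hat{\mathbf h}|\le2|\delta_\sigma|/E^*$, this is at most $C(|U|T+T^{-a})$.

The oscillating part is $\mathrm{Re}\,\mathrm{av}\,A(k)e^{2iE^*t'}$ with $A$ bounded. Its mean square over the window is at most

$$
C\,\mathrm{av}_{k,q}\big|\varphi\big(2T[E^*(k)-E^*(q)]\big)\big|\le CT^{-a/2},
$$

by (S3) and Cauchy–Schwarz. This proves (S4).

### III. Evolution over one time window

Put $j_{x\sigma}=(n_{x\bar\sigma}-\bar n_{x\bar\sigma})c_{x\sigma}$. For $\|f\|\le1$, the anticommutation relations give $\|j(f)\|\le C$, and

$$
\frac{d}{dr}\,c(u_rf)(r)=-iU\,j(u_rf)(r).
\tag{S5}
$$

We first replace the true evolution of $j$ by the reference one. By (S1), $j_x[r]$ is a combination of odd monomials, each supported on at most three sites, with total coefficient weight at most $C(1+r)^6$. The commutator of $H-H^*$ with such a monomial is an odd operator $O$ on the same sites, with $\|O\|\le C|U|$.

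The translates $O_R$ and $O_{R'}^\dagger$ anticommute except for at most nine values of $R-R'$. Hence $\|\sum_Rv(R)O_R\|^2\le18\|O\|^2\sum_R|v(R)|^2$ for any coefficients $v$. Duhamel's formula now gives

$$
\|j(f)(r)-j(f)[r]\|\le C|U|(1+r)^7 .
$$

For a window of length $T$ that starts at time $t$, define

$$
\mu_x^r=n_{x\bar\sigma}[r]-\langle n_{x\bar\sigma}\rangle^*_{t+r},\qquad
e_x^r=\mu_x^r\,c_{x\sigma}[r],\qquad
D_t(f)=\frac1T\int_0^Tdr\sum_x\overline{(u_rf)(x)}\,e_x^r .
$$

Integrating (S5) and using (S4), we obtain in operator norm

$$
c(u_Tf)(T)=c(f)-iUT\,D_t(f)+O(|U|T\varepsilon_T),\qquad\varepsilon_T=T^{-a/4}+|U|T^7 .
\tag{S6}
$$

To estimate $D_t$ we use an exact anticommutator. Abbreviate $c=c_\sigma$ and $c'=c_{\bar\sigma}$, and let $Q_x=c'^\dagger_xc_x$ and $P_x=c'_xc_x$. Take operators at $x$ at reference time $r$, and operators at $y$ at reference time $r'$. Let $g$ and $g'$ denote $u_{r-r'}(x,y)$ for the spins $\sigma$ and $\bar\sigma$. Then

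$$
\{e_x,e_y^\dagger\}=g\,\mu_x\mu_y-[\mu_x,\mu_y]\,c_y^\dagger c_x,\qquad
[\mu_x,\mu_y]=g'c'^\dagger_xc'_y-\overline{g'}\,c'^\dagger_yc'_x .
$$

Reordering gives

$$
\{e_x,e_y^\dagger\}=g\,\mu_x\mu_y+g'\,Q_xQ_y^\dagger+\overline{g'}\,P_y^\dagger P_x-gg'\,c'^\dagger_xc'_y .
\tag{S7}
$$

The bilinears $\mu$, $Q$ and $P$ all have zero mean in $\langle\cdot\rangle_t^*$.

### IV. Closeness of local correlations

We show that the expectations $\langle\cdot\rangle_t$ and $\langle\cdot\rangle_t^*$ of any monomial of degree at most four in the site operators differ by at most $\Delta(t)$. For some $0<\beta\le1$,

$$
\Delta(t)=C|U|^\beta e^{C|U|t}\ \ \text{in case (a)},\qquad\Delta(t)=C|U|^\beta\ \ \text{in case (b)}.
\tag{S8}
$$

#### A. Clustering states

The argument is a Grönwall estimate for fluctuations, in the spirit of mean-field derivations [13]. Dispersion supplies the small parameter, as it does in the Gaussification of free fermions [14].

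Set $T=|U|^{-1/8}$ and $\eta=T^{-a/4}$. Call a bilinear $X=c^\#(f)c^\#(f')$ *admissible* if the Fourier transforms of $f$ and $f'$ are bounded by one. This class is invariant under adjoints and under the reference evolution. Let $X_R$ be the translate of $X$, and let $\tilde X=X-\langle X\rangle_t^*$.

Call a weight $\omega(R)$ *spread* if $\|\omega\|_1\le1$ and $\|\omega\|_\infty\le\eta$. Define

$$
W(t)=\sup\Big|\sum_R\omega(R)\,\langle\tilde X_0\tilde X'_R\rangle_t\Big| ,
$$

where the supremum runs over admissible $X,X'$ and spread $\omega$. The convolution of a spread weight with a weight of $\ell^1$ norm at most one is again spread. In particular,

$$
\Big\|\sum_R\omega(R)\tilde X_R\Big\|_t^2\le2W(t).
\tag{S9}
$$

*Step 1: the initial value.* The expectation $\langle\tilde X_0\tilde X'_R\rangle_0$ consists of two pairings and a connected part. Each pairing is a product of two functions of $R$ with $\ell^2$ norm at most one, so it contributes at most $\eta$.

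Let $p'=p/(p-1)\ge2$. By Hölder's inequality, the connected part contributes at most $CK(\mathrm{av}|\hat\omega|^{p'})^{1/p'}$. Since $|\hat\omega|\le1$ and $\mathrm{av}|\hat\omega|^2\le\eta$, we get $W(0)\le C\eta^{1/p'}$.

*Step 2: the averaged force.* Let $f$ have Fourier transform bounded by one. By translation invariance and Plancherel's identity, $\|D_t(f)\|_t^2$ is at most the sum of the same quantity over the two site orbitals of a cell. That sum equals

$$
\frac1{T^2}\iint dr\,dr'\,\frac1N\sum_{x,y}\bar g\,\big\langle\{e_x^r,e_y^{r'\dagger}\}\big\rangle_t .
$$

Insert (S7). The first three terms carry weights of modulus $|g|^2$ or $|gg'|$, whose $\ell^1$ norms in $y$ are at most one. By (S2), these weights are spread when $|r-r'|\ge\sqrt T$, and the terms are then bounded by $CW(t)$. In the same region the last term is at most $C\eta$.

The remaining pairs $(r,r')$ form a fraction at most $2T^{-1/2}$, and the integrand is bounded. Thus

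$$
\|D_t(f)\|_t^2\le C\,[W(t)+\eta].
\tag{S10}
$$

*Step 3: the increment of a bilinear.* Let $X^+=c^\#(u_Tf)c^\#(u_Tf')$, so that $X^+[T]=X$ and $\langle X^+\rangle^*_{t+T}=\langle X\rangle_t^*$. Apply (S6) to both factors and move each $D_t^\#$ to the right. This gives

$$
X^+(T)-X=UT\,(I_1+I_2)+O(|U|T\varepsilon_T).
\tag{S11}
$$

Here $I_1$ is a sum of two terms of the form $c^\#D_t^\#$. By (S10), $\langle I_1^\dagger I_1\rangle_t\le C(W+\eta)$.

Up to a phase, $I_2$ is the anticommutator $\{D_t^\#(f),c^\#(f')\}$. Since $c(f')=c(u_rf')[r]$, it reduces to equal-time anticommutators:

$$
I_2=\frac1T\int_0^Tdr\sum_x\omega'_r(x)\,Z_x^r,\qquad|\omega'_r(x)|=|(u_rf)(x)|\,|(u_rf')(x)| .
\tag{S12}
$$

The operator $Z$ is zero, or one of $\mu$, $Q$, $P$ and their adjoints. It is therefore a centered admissible bilinear, and $\|\omega'_r\|_1\le1$.

*Step 4: the Grönwall inequality.* Every admissible bilinear has the form $X^+$. Insert (S11) for both factors in the definition of $W(t+T)$.

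Consider the cross term that contains the increment of $X'$. Translation invariance moves the sum over $R$ onto $\tilde X$. By (S9), the $I_1$ part is at most $C|U|T\sqrt{W(W+\eta)}$. The $I_2$ part is at most $C|U|TW$, because the convolution of $\omega$ and $\omega'_r$ is spread.

The other cross term is bounded in the same way after taking adjoints. The product of the two increments is $O(U^2T^2)$. Hence

$$
W(t+T)\le(1+C|U|T)\,W(t)+C|U|T\varepsilon_T .
$$

At multiples of $T$, it follows that

$$
W(t)\le C\left(\eta^{1/p'}+\varepsilon_T\right)e^{C|U|t}.
\tag{S13}
$$

*Step 5: local observables.* Let $X=c_x^\#c_y^\#$. Write $X(t)-X[t]$ as a telescoping sum of the increments (S11) of the bilinears $X[t-s]$, for $s=0,T,2T,\dots$.

The wave functions in (S12) are now columns of $u_{s+r-t}$. By (S2), $\omega'_r$ is spread whenever $t-s-r\ge\sqrt T$. Then (S9) bounds $I_2$ and (S10) bounds $I_1$. Apply this to both $X$ and $X^\dagger$. Each increment has $\|\cdot\|_s$ norm at most

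$$
C|U|T\left(\sqrt{W(s)+\eta}+\varepsilon_T\right).
$$

The last full window and any incomplete window contribute $O(|U|T)$, by (S5). Summing and using (S13) gives

$$
\|X(t)-X[t]\|_0\le C|U|^\beta e^{C|U|t}
$$

for some $\beta>0$. Cauchy–Schwarz extends this to the expectation of a product of two such bilinears. Odd monomials have zero expectation, so (S8) holds in case (a).

#### B. Low-energy states

Both $H$ and $H^*$ differ from $H_0$ by $O(|U|)$ per cell. By energy conservation, the excess of $\langle H_0\rangle/N$ over its minimum stays below $C|U|^{1/2}$ for all times. This holds in the true state and in the comparison state.

Let $\rho$ be the number of particles and holes per cell relative to $\Phi$. Each one costs energy $E(k)$. Splitting the momenta at $E=|U|^{1/4}$ and using the consequence of (S3) noted above gives $\rho\le C|U|^{a/4}$.

Decompose $c_x=\xi_x+\zeta_x^\dagger$, where $\xi_x$ and $\zeta_x$ annihilate $\Phi$. Translation invariance gives $\langle\xi_x^\dagger\xi_x\rangle\le\rho$ and $\langle\zeta_x^\dagger\zeta_x\rangle\le\rho$. After normal ordering, every nonconstant term of a monomial has an annihilator on the right or a creator on the left. Its expectation is thus at most $\sqrt\rho$. Both states agree with $\Phi$ on these monomials up to $C\sqrt\rho$, which proves (S8) in case (b).

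### V. Precession at a single momentum

Now let $f$ be a normalized plane wave of momentum $k$, so that $|(u_rf)(x)|\le N^{-1/2}$. Use a new window length $\Theta$ in place of $T$ in Sec. III. We have

$$
\|D_t(f)\|_t^2=\frac1{\Theta^2}\iint dr\,dr'\sum_{x,y}\overline{(u_rf)(x)}\,(u_{r'}f)(y)\,\big\langle\{e_x^r,e_y^{r'\dagger}\}\big\rangle_t .
$$

Insert (S7) and expand in site monomials. By (S1), the sum over $y$ costs $C\Theta^2$ and each bilinear costs $C\Theta^4$. Replacing $\langle\cdot\rangle_t$ by $\langle\cdot\rangle_t^*$ therefore changes the result by at most $C\Theta^{10}\Delta(t)$.

In the comparison state, consider first the pairings in the first three terms of (S7), together with the last term. Each is a product of $g$ or $g'$ and two kernels whose $\ell^2$ norms in $y$ are at most one. By (S2), their time average is $O(\Theta^{-a})$.

For the connected parts, evolve the operators back to time zero with $H^*$ and pass to momentum space. Each part is a finite sum of expressions

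$$
\mathrm{av}_{q,q_1,q_2}\ \hat\kappa\;A(q,q_1)\,\overline{A'(q,q_2)} .
$$

Here $q$ is the momentum of the kernel $g$ or $g'$. The momentum $q_1$ belongs to one fermion at $x$, and $q_2$ to one fermion at $y$. Momentum conservation fixes the other two, so $(q,q_1,q_2)$ parametrizes the arguments of $\hat\kappa$ one to one.

The amplitude $A$ is the average over $0\le r\le\Theta$ of a product of four propagator matrix elements. Their momenta are $k$, $q$, $q_1$ and $\pm k\pm q\pm q_1$. Each element is a sum of two phases with bounded coefficients. So $|A|$ is bounded by a finite sum of the functions $|\varphi|$ in the second line of (S3), uniformly in $t$ and $k$.

Both $A$ and $A'$ are bounded. Hölder's inequality and (4) then bound the connected parts by $CK\Theta^{-a/p'}$. In case (b) they vanish, and we set $p'=2$. Altogether,

$$
\|D_t(f)\|_t^2\le C\left(\Theta^{-a/p'}+\Theta^{10}\Delta(t)\right).
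$$

Sum (S6) over successive windows, and bound an incomplete last window by (S5). This yields

$$
\|c(u_tf)(t)-c(f)\|_0\le C|U|\Theta+C|U|t\left(\Theta^{-a/(2p')}+\Theta^5\Delta(t)^{1/2}+\varepsilon_\Theta\right).
$$

Choose $\Theta=|U|^{-\beta/20}$. By (S8), the right side is at most $C|U|^be^{C|U|t}$ in case (a), and at most $C|U|^b(1+|U|t)$ in case (b), for some $b>0$.

The occupation of $u_tf$ at time $t$ differs from the initial occupation of $f$ by at most twice this quantity. The spinor of $f$ is arbitrary, so Theorem 2 follows.

### VI. Reading out the topology

**Proof of the Lemma.** A degree-zero field $\hat{\mathbf s}$ is null-homotopic. It can therefore be completed to a continuous right-handed frame that is homotopic to a constant one. Windings are measured in this frame, in which $\hat{\mathbf h}$ still has degree $\mathcal C[\mathbf h]$.

Let $\theta$ be the angle between $\mathbf h$ and $\hat{\mathbf s}$. Where $\theta=\pi/2$ we have $\mathbf Y^0=-\hat{\mathbf s}$, so these points lie outside $\overline\Omega$. Hence $\Omega$ splits into two separated parts $\Omega_\pm$ according to the sign of $\cos\theta$.

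All points with $\hat{\mathbf h}=\hat{\mathbf s}$ lie in $\Omega_+$, and none with $\hat{\mathbf h}=-\hat{\mathbf s}$ do. Counting the former with multiplicity shows that $\mathcal C[\mathbf h]$ is the winding of the transverse part $\mathbf h_\perp$ along $\partial\Omega_+$.

At a point of $\partial\Omega$, choose axes with $\hat{\mathbf s}=(0,0,1)$ and $\hat{\mathbf h}=(\sin\theta,0,\cos\theta)$. Then

$$
\mathbf V^0=(0,-\sin\theta,0),\qquad\mathbf Y^0=(\sin2\theta,0,\cos2\theta),\qquad Y_3=0 .
$$

With $\hat{\mathbf Y}=\mathbf Y/|\mathbf Y|$, the bound $|\mathbf Y-\mathbf Y^0|\le\varepsilon_2<1$ implies

$$
|\cos2\theta|\le\varepsilon_2,\qquad\hat Y_1\sin2\theta\ge\sqrt{1-\varepsilon_2^2}.
$$

So $\hat Y_1$ has the sign of $\cos\theta$, and

$$
|\hat Y_1|\sin\theta\ge\frac{\sqrt{1-\varepsilon_2^2}}{2|\cos\theta|}\ge\sqrt{\frac{1-\varepsilon_2}{2}}>\varepsilon_1 .
$$

The ratio $\chi/|\mathbf Y|$ differs from $\hat Y_1\sin\theta$ by at most $\varepsilon_1$. The condition $\chi>0$ therefore selects exactly $\partial\Omega_+$. On that curve $\mathbf Y\cdot\mathbf h_\perp>0$, so $\mathbf Y$ and $\mathbf h_\perp$ have the same winding. ∎

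**Proof of Theorem 3(a).** Theorem 1 and Eq. (7) give $\varepsilon_1=1/4$ and $\varepsilon_2=\pi/4$. Since $1/8+\pi/4<1$, the Lemma applies, with a margin that absorbs the interpolation error as $L\to\infty$. The ground-state texture is within $1/2$ of $-\hat{\mathbf h}$, and so has the same degree.

**Proof of Theorem 3(b).** At $M_c$ there is a single Dirac point. Near it, $|h_x+ih_y|$ grows linearly and $h_z$ vanishes. Thus $E^*\ge|\delta_\sigma|/C$ for small $\delta_\sigma$.

The Néel state has $\hat\kappa=0$ and $z_\uparrow=-z_\downarrow=J_2$. The required times are $O(1/|U|)$, so Theorem 2(a) bounds the errors in $\mathbf V$ and $\mathbf Y$ by $C|U|^b$. The Lemma, applied to $\mathbf h_\sigma^*$, gives Eq. (8). For $|\lambda|<J_2/2$ the two shifts have opposite signs, and exactly one band is topological.

**Proof of Theorem 3(c).** If the ground state is degenerate, take the normalized projector on the ground space, which has the required symmetries. The initial Hamiltonian differs from $H_0$ by $O(|U|^{1/2})$ per cell, so Theorem 2(b) applies.

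The initial free band is trivial, with a gap of order $|U|^{1/2}$. By Theorem 1, the initial texture is within $C|U|^{1/2}$ of a continuous unit field of degree zero.

For both spins, $\delta=U(\lambda-J_1/2)$. By Eq. (6), this equals $M-M_c(U)+O(U^2)$. Take $b'=\min(b,1)/2$. Under the condition in Eq. (9), $\delta$ has the sign of $M-M_c(U)$, and $|\delta|\ge\frac12|U|^{1+b'}$.

The required times are $O(|U|^{-1-b'})$. The errors in the data are therefore $O(|U|^{b-b'}+|U|^{1/2})$, which tends to zero. The Lemma gives $w_\uparrow+w_\downarrow=2\mathcal C[\mathbf h+\delta\hat{\mathbf z}]$, and this equals $\sigma_H$ by Ref. [9]. ∎

**The example of Ref. [3].** Put $f_n=\sum_je^{ik\cdot e_j+2\pi ijn/3}$ and $r=|f_0|$. Then

$$
\sum_{n=0}^2|f_n|^2=9,\qquad f_0\bar f_1+f_1\bar f_2+f_2\bar f_0=0 .
$$

The second identity gives $\min(|f_1|,|f_2|)\le2r$. Consequently,

$$
\Big|\sum_j\sin(k\cdot v_j)\Big|=\frac{\big||f_1|^2-|f_2|^2\big|}{2\sqrt3}\ge\frac{3\sqrt3}{2}(1-r^2).
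$$

For $t_2=0.3$ and $M=-0.5$, we get $|h_z|>0.66$ when $r\le0.5$, and $|h_z|>0.49$ when $r\le0.6$. Since $E^2=r^2+h_z^2$, it follows that $E\ge0.6$ everywhere.

The initial state there has $|\mathbf s_\sigma|=1$ and $|m_\sigma|\ge3.5>\max|h_z|$, so its texture has degree zero. Condition (7) therefore holds at $U=0.3$.

### VII. Reading out the order

Drop the spin index and put $m'=m-\delta$. Equation (10) can be written as

$$
\mathbf h^*+m'\hat{\mathbf z}=-|\mathbf h+m\hat{\mathbf z}|\,\hat{\mathbf s}.
$$

Taking vector and scalar products with $\hat{\mathbf s}$ gives

$$
|m'|\sqrt{1-\hat s_z^2}=E^*\sin\theta^*,\qquad m'\hat s_z=-|\mathbf h+m\hat{\mathbf z}|-E^*\cos\theta^*,
$$

where $\theta^*$ is the angle between $\mathbf h^*$ and $\hat{\mathbf s}$.

By Theorem 1, short-time data satisfy $\chi=2\sin^2\theta\cos\theta+O(U)$ and $\mathbf Y\cdot\hat{\mathbf s}=\cos2\theta+O(U)$. On the measured BIS we thus have $\cos\theta^*=O(U)$ and $\sin\theta^*=1-O(U^2)$. With $E^*=\pi/T_0$, this proves Eq. (11).

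By Theorem 2(a), the precession phase is accurate to $O(|U|^b)$ up to time $1/|U|$. On the BIS the oscillation amplitude is of order one, so this fixes $E^*$ to $O(|U|^{1+b})$. Theorem 2(a) and (S4) also show that the time average of $\mathrm{av}\,S_{\bar\sigma,z}$ over this interval is $z_{\bar\sigma}+o(1)$. This proves Theorem 4(a).

For the mean-field Slater determinant, Wick's theorem evaluates the initial force exactly:

$$
\mathbf F_\sigma(k,0)=(\mathrm{av}\,s_{\bar\sigma,z})\,\hat{\mathbf z}\times\mathbf s_\sigma .
$$

Equation (10) gives $\mathbf h\times\mathbf s_\sigma=-m_\sigma\hat{\mathbf z}\times\mathbf s_\sigma$. Substituting both into Eq. (2) proves Eq. (12). ∎
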